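# Small Instantons at Cyclic Singularities and Their T-Duals

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine which theories of small heterotic instantons at cyclic singularities are T-dual. Each theory is labelled by a vector in the Narain lattice of signature (1,17), and its type I and $E_8\times E_8$ descriptions are two sets of coordinates for that vector. Two theories are elliptic fibrations of one Calabi-Yau threefold exactly when their vectors have equal length and equal divisibility. The second condition gives counterexamples to a conjecture of Del Zotto, Liu and Oehlmann.

## 1. Introduction

This note classifies the dualities among six-dimensional theories of small heterotic instantons on cyclic orbifolds. In Ref. [1] Blum proposed that certain type I orbifolds [2] on $\mathbf C^2/\mathbf Z_{2N}$ describe $N$ small $E_8$ instantons at a $\mathbf Z_k$ singularity with trivial holonomy [3]. The evidence was an agreement of gauge theories, also visible with branes [4], and the action of the duality was left open. The gauge theories for arbitrary $E_8$ holonomy were later given in Ref. [5], by an algorithm found empirically.

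These systems are now understood as little string theories. Two of them are called T-dual when their F theory threefolds are birational, so that they agree after compactification on a circle [3,6]. T-dual theories have the same Coulomb branch dimension, two-group structure constants $\kappa_R,\kappa_P$, and flavor rank [7,8]. In Ref. [9] it was conjectured that for heterotic instantons these conditions are also sufficient. Many individual dualities have been established geometrically [10,11], but we know of no general criterion.

We label the theories by vectors $v$ with $v^2>0$ in the even unimodular lattice $\Lambda$ of signature (1,17). Let $m(v)$ be the largest integer dividing $v$. We will show the following.

**(A)** The gauge theory is read from a convex polygon of area $v^2/2$, and $\kappa_R=v^2/2+2$. This derives the algorithm of [5] from F theory.

**(B)** The duality of [1] is a change of basis in $\Lambda$. It extends to arbitrary holonomy, with or without vector structure.

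**(C)** *The theories $v$ and $v'$ are T-dual if and only if $v^2=v'^2$ and $m(v)=m(v')$.* All members of a class are elliptic fibrations of a single threefold, and each class contains exactly one theory of [1] with $k$ dividing $N$.

The main result is (C). For cyclic singularities it proves the conjecture of [9] when $\kappa_R-2$ is squarefree, and it shows that the conjecture fails in general. The physical input is fiberwise heterotic/F theory duality, the usual F theory dictionary, and the above definition of T-duality.

Several ingredients are due to others. Heterotic defects were described by Narain monodromies in [12], and T-duals were traced to elliptic fibrations of a K3 fiber in [3,10]. Length and divisibility are the invariants introduced by Friedman and Scattone for type III degenerations of K3 surfaces [13]. The polygon occurs in work of Alexeev, Brunyate and Engel [14], and of Odaka and Oshima (see [15]), on the moduli of elliptic K3 surfaces. We need it without base change and at special values of the periods, so we give a separate derivation. Finally, (C) is a heterotic counterpart of the duality found for type II little strings in [16].

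## 2. Theories with a Charge Vector

The lattice $\Lambda$ is generated by nineteen simple roots $\alpha_p$ of square $-2$ [17]. Their diagram is the chain

$$2',\,4',\,6,\,5,\,4,\,3,\,2,\,1,\,0,\,\bar1,\,\bar2,\,\bar3,\,\bar4,\,\bar5,\,\bar6,\,\bar4',\,\bar2',$$

with a node $3'$ joined to $6$ and a node $\bar3'$ joined to $\bar6$. Let $d_p$ be the numeral in the name of $p$, with a minus sign for barred nodes. The only relation among the roots is $\sum d_p\alpha_p=0$. The vector $e=\sum_{d_p>0}d_p\alpha_p$ is null, and $e\cdot\alpha_p=\delta_{p0}$.

Let $v$ lie in the forward cone, with $v^2>0$. After Weyl reflections it is dominant, meaning that all labels $\ell_p=v\cdot\alpha_p$ are nonnegative. We assume this from now on. Since $\Lambda$ is unimodular, $m(v)$ is the greatest common divisor of the labels. Writing $v=\sum h_p\alpha_p$ with integers $h_p$, we have

$$C_{pq}h_q=-\ell_p,\qquad k\equiv v\cdot e=h_0=\sum_{d_p>0}d_p\ell_p=\sum_{d_p<0}|d_p|\ell_p>0, \tag{2.1}$$

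where $C$ is the Cartan matrix of the diagram.

The heterotic string on $T^2$ has a modulus $\tau\in\Lambda\otimes\mathbf C$. Fiber it over a small disc by

$$2\pi i\,\tau=v\log t+\phi(t), \tag{2.2}$$

with $\phi$ holomorphic. In the $E_8\times E_8$ frame, $\tau\cdot e$ is the complex structure of the torus, so there is an $I_k$ fiber at $t=0$. This is the singularity $\mathbf C^2/\mathbf Z_k$. The winding of the Wilson lines gives two holonomies $\mathbf Z_k\to E_8$, whose Kac labels are the $\ell_p$ with $d_p>0$ and with $d_p<0$. Adding an instanton sends $v$ to $v+e$ and raises $\ell_0$ by one.

In F theory the torus is replaced by an elliptic K3 surface with $H^2=U\oplus U'\oplus\Lambda$. The hyperbolic plane $U$ is spanned by the fiber and section, and $U'$ by null vectors with $\delta\cdot\delta^*=1$. The period and its monodromy around $t=0$ are

$$\Omega=\delta^*+\tau-\tfrac12\tau^2\delta,\qquad T_v=e^{\mathcal N_v},\qquad \mathcal N_v(a)=(a\cdot\delta)v-(a\cdot v)\delta. \tag{2.3}$$

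By the Torelli theorem and surjectivity of the period map [18], these data define a family $X(v,\phi)$ of Weierstrass K3 surfaces over the punctured disc.

We now describe the polygon. Put $H_p(s)=h_p+d_ps$. Let $I_v=[s_-,s_+]$ be the interval on which $H_{2'},H_{3'},H_{\bar2'},H_{\bar3'}\ge0$. On it let $r_v$ be the minimum of the thirteen functions $H_6,\dots,H_0,\dots,H_{\bar6}$, the four functions

$$H_{3'}+H_{4'},\qquad 2H_{4'},\qquad H_{2'}+2H_{3'},\qquad 3H_{3'}, \tag{2.4}$$

and their four barred partners. The polygon $P_v$ is the region between $I_v$ and the graph of $r_v$.

By (2.1), each of the thirteen nodes gives a segment of the graph with slope $d_p$ and horizontal length $\ell_p$. The maximum of $r_v$ is $k$. The segment of slope 6 begins at the integer $s_7=h_6-h_{3'}-h_{4'}$. With $\xi=s_7-s$, equation (2.1) gives

$$H_{2'}=\ell_{3'}+\ell_{4'}-2\xi,\quad H_{3'}=\ell_{2'}+\ell_{3'}+2\ell_{4'}-3\xi,\quad H_{4'}=\ell_{2'}+2\ell_{3'}+2\ell_{4'}-4\xi .$$

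Comparing the functions (2.4) then gives the lengths of the remaining segments on the left. The right end is the same with bars.

| case | condition | slope 7 | slope 8 | slope 9 | $r_v(s_-)$ |
|---|---|---|---|---|---|
| (a) | $\ell_{3'}\le\ell_{4'}$ | $\ell_{3'}$ | $(\ell_{4'}-\ell_{3'})/2$ | 0 | $2\ell_{2'}$ |
| (b) | $\ell_{4'}<\ell_{3'}\le\ell_{4'}+2\ell_{2'}$ | $\ell_{4'}$ | $(\ell_{3'}-\ell_{4'})/2$ | 0 | $2\ell_{2'}+\ell_{4'}-\ell_{3'}$ |
| (c) | $\ell_{3'}>\ell_{4'}+2\ell_{2'}$ | $\ell_{4'}$ | $\ell_{2'}$ | $(\ell_{3'}-\ell_{4'}-2\ell_{2'})/3$ | 0 |

In cases (a) and (b) we have $s_-=-h_{2'}/2$. All interior corners lie at integers. By concavity $r_v$ is positive inside $I_v$, and hence so is every $H_p$.

Integration by parts gives $2\int r_v\,ds=\int(r_v-sr_v')\,ds+[sr_v]_{s_-}^{s_+}$. A segment contributes its intercept times its length, so the thirteen middle segments give $\sum h_p\ell_p$. In each row of the table, the remaining left segments and the boundary term add up to $h_{2'}\ell_{2'}+h_{3'}\ell_{3'}+h_{4'}\ell_{4'}$. Therefore

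$$\mathrm{Area}(P_v)=\tfrac12\sum_p h_p\ell_p=\tfrac12v^2. \tag{2.5}$$

The precise form of (A) is as follows.

*For every $\phi$, the family $X(v,\phi)$ extends over $t=0$ as a Weierstrass model without $(4,6)$ points. The compact curves of the base form a chain $B_j$, $j\in I_v\cap\mathbf Z$, with self-intersections $-1,-2,\dots,-2,-1$, or a single curve of self-intersection $0$. The gauge algebra on $B_j$ is $su(r_v(j))$ if $j$ is interior to $I_v$, and $sp(r_v(j)/2)$ if $j$ is an endpoint.*

Granting this, we can compute the invariants of [7]. For such a chain $\kappa_P=2$ and $\kappa_R=\sum_jh^\vee_j$, where $h^\vee$ is the rank plus one, also for $su(1)$ and $sp(0)$. By the trapezoid rule, $\kappa_R-\mathrm{Area}(P_v)$ is a sum of two end terms.

An integer endpoint contributes $h^\vee-r/2=1$, where $r$ is the value of $r_v$ at the outermost node. Otherwise that node lies at a distance $\theta$ from the end, on a segment of slope $b$, and contributes $r/2-\theta r+b\theta^2/2$. The table allows only $(\theta,b)=(\frac12,8)$ and $(\theta,b,r)=(\frac13,9,3),(\frac23,9,6)$. Each gives 1. Thus

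$$\kappa_R=\tfrac12v^2+2,\qquad \dim(\text{5d Coulomb branch})=\kappa_R-1 . \tag{2.6}$$

## 3. Derivation in F Theory

We first find the Weierstrass model directly when there are many instantons. An area argument then carries the answer to all $v$ and all $\phi$.

**Normal form.** Consider

$$y^2+xy+a_3y=x^3+a_2x^2+a_4x+a_6, \tag{3.1}$$

with one coefficient for each node:

$$a_i=c_{i'}z^{i}+c_{\bar i'}z^{-i}\quad(i=2,3,4),\qquad a_6=\sum_{p=6,\dots,0,\dots,\bar6}c_pz^{d_p}.$$

As usual put $b_2=1+4a_2$, $b_4=a_3+2a_4$, $b_6=a_3^2+4a_6$, and

$$f=b_2^2-24b_4,\qquad g=-b_2^3+36b_2b_4-216b_6 .$$

Then $z^4f$ and $z^6g$ are the Weierstrass polynomials of degrees 8 and 12. The discriminant is

$$\Delta=\frac{f^3-g^2}{1728}=-a_6+a_3a_4+a_4^2-a_2a_3^2+a_3^3+\dots, \tag{3.2}$$

where every omitted monomial is a proper multiple of one of the five shown.

The period map identifies the invariant theory quotient of Weierstrass polynomials with the Baily-Borel compactification of the K3 moduli space. The closed orbit of $(z^4,-z^6)$, which is our point $c=0$, goes to the zero-dimensional cusp [19, §7].

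The function $f$ has no $z^{\pm1}$ terms. Its $z^{\pm2},z^{\pm3},z^{\pm4}$ terms determine $a_2,a_3,a_4$ polynomially, and $g$ then determines $a_6$. The three directions along the orbit change the $z^0$ and $z^{\pm1}$ terms of $f$. So (3.1) is a transverse slice, preserved by the stabilizer (compare [15]).

Luna's slice theorem [20] now says that any family close enough to the cusp is locally of the form (3.1), with $c$ small after a rescaling of $z$. This form is unique up to $z\to uz^{\pm1}$, with $u$ independent of $z$, and inversion in the fiber.

Let $\delta$ be the torus swept out by the vanishing cycle of $y^2+xy=x^3$ over a circle $|z|=\text{const}$ on which the $a_i$ are small. It is null and orthogonal to $U$. It is also primitive. To see this, scale generic coefficients by $c_p\to\epsilon^{|d_p|}c_p$, which splits the K3 into two rational elliptic surfaces. Each is simply connected after the common fiber is removed. The conjugate one-cycle of that fiber therefore bounds on both sides, giving a two-cycle that meets $\delta$ once.

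**The polygon of an arc.** By an arc we mean coefficients $c_p(t)$, meromorphic at $t=0$, which define K3 surfaces tending to the cusp. For $F=\sum F_i(t)z^i$ put $\mathrm{ord}_sF=\min_i(\mathrm{ord}\,F_i+is)$. Define

$$I=\{s:\mathrm{ord}_sa_i\ge0\text{ for all }i\}=\{s:\mathrm{ord}_sf\ge0,\ \mathrm{ord}_sg\ge0\},\qquad r(s)=\mathrm{ord}_s\Delta,$$

and let $P$ be the region between $I$ and the graph of $r$.

The nonconstant monomials in $c$ that are invariant under rescaling $z$ vanish at $t=0$. Hence $I$ has an interior, on which every $\mathrm{ord}_sa_i$ is positive. It is bounded, since otherwise each surface would have a $(4,6)$ point at $z=0$ or $\infty$. We again write $I=[s_-,s_+]$.

Put $z=t^{s_-}\zeta$ and let $t\to0$. Then $f,g$ tend to polynomials $f_0,g_0$ in $\zeta$ of degrees at most 4 and 6. They are not both constant, and $f_0=1+O(\zeta^2)$. The first fact excludes a $(4,6)$ point at $\zeta=\infty$. The second excludes a quadruple zero of $f_0$ at finite $\zeta$. If $r(s_-)>0$, then $f_0^3=g_0^2$, so

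$$f_0=\beta^2,\qquad g_0=-\beta^3,\qquad \beta=1+\beta_2\zeta^2,\qquad\beta_2\ne0. \tag{3.3}$$

The same holds at $s_+$ with $\zeta$ inverted.

**The area of an arc.** Put $R=-\log|t|$ and normalize $\int_\delta\Omega=1$. We claim that

$$\int\Omega\wedge\bar\Omega=4\,\mathrm{Area}(P)\,(R/2\pi)^2+o(R^2). \tag{3.4}$$

Up to a factor tending to $\pm1$, the form $\Omega$ is $(2\pi i)^{-2}\,d\log z\wedge dx/(2y+x+a_3)$. On the annulus $|z|=|t|^s$ with $s_-+\epsilon\le s\le s_+-\epsilon$, the $a_i$ tend uniformly to zero. There the fiber has normalized periods $1$ and $\tau_f$, with $2\pi\,\mathrm{Im}\,\tau_f=-\log|\Delta|+o(1)$. By Jensen's formula the mean of $-\log|\Delta|$ on a circle is $r(s)R+O(1)$. The annulus thus gives the right side of (3.4), up to $O(\epsilon R^2)$.

Elsewhere we use that the area of a fiber is at most a constant times $(1+\log^+|j|)/\max(|f|^{1/2},|g|^{1/3})$, where $j=f^3/\Delta$. For small fixed $\rho$, the region $|t|^\epsilon\le|\zeta|\le\rho$ contributes $O(\epsilon R^2)$.

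On the cap $|\zeta|\ge\rho$, at each point either $f_0$ has order at most 3 or $g_0$ has order at most 5. So the reciprocal of the denominator stays bounded in $L^{7/6}$, in local coordinates and trivializations. The numerator has norm $O(R)$ in $L^7$. By Hölder's inequality the cap contributes $O(R)$. Letting $\epsilon\to0$ proves (3.4).

On the other hand, (2.3) gives $\int\Omega\wedge\bar\Omega=2(\mathrm{Im}\,\tau)^2$. Hence

$$2\pi i\,\tau=v\log t+O(1)\quad\Longrightarrow\quad \mathrm{Area}(P)=\tfrac12v^2. \tag{3.5}$$

**Many instantons.** Suppose $2\ell_0>k$, and take $c_p=t^{h_p}\times(\text{unit})$. Then $I=I_v$. The five terms shown in (3.2) yield the functions defining $r_v$, together with mixed monomials containing both a barred and an unbarred coefficient. On $I_v$ a mixed monomial has order at least

$$2(s-s_-)+2(s_+-s)\ge2\ell_0>k,$$

so it is negligible. The omitted terms of (3.2) have order greater than $r_v$ inside $I_v$. The two lines of slope 8 in (2.4) coincide only when the segment of slope 8 is absent. Inside each segment a single monomial therefore dominates, and $P=P_v$.

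We next find the periods of these arcs. Modulo rescaling of $z$, the nonzero $c_p$ form the torus $\Lambda\otimes\mathbf C^*$. Let $D(c)$ be a nonzero polynomial, homogeneous under this rescaling, that vanishes on all singular surfaces. Subdivide the cone of dominant vectors with $2\ell_0\ge k$ into finitely many cones $\Sigma$. Choose them so that each is generated by a basis $v_1,\dots,v_{18}$ of $\Lambda$, and so that one monomial of $D$ has the lowest order throughout each.

Use coordinates $w_a$ on the torus adapted to this basis. Then $D$ is a monomial times a unit near $w=0$, so the surfaces with all $w_a$ small and nonzero are smooth. Their monodromies commute, fix $\delta$, and are quasi-unipotent [21].

For $v$ inside $\Sigma$ the arc tends to the zero-dimensional cusp. The logarithm of its unipotent monodromy therefore has the form (2.3), for some primitive null vector $\delta'$ and some vector of positive square. The only null vectors in $U^\perp$ killed by such an operator are multiples of $\delta'$, so $\delta'=\pm\delta$. The logarithm is thus $\mathcal N_{\psi(v)}$ for a linear map $\psi:\Lambda\to\Lambda\otimes\mathbf Q$.

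By the nilpotent orbit theorem [21], together with (2.5) and (3.5), we have $\psi(v)^2=v^2$ inside $\Sigma$. So $\psi$ is an isometry. The finite-order parts of the monodromies fix $\delta$ and commute with every $\mathcal N_{\psi(v)}$. They therefore act trivially on $\delta^\perp/\delta$, which makes them unipotent and hence trivial.

It follows that $\psi$ is integral. Since $\Lambda$ is unimodular, $\psi$ is an automorphism, and we choose the marking so that $\psi=1$. The nilpotent orbit theorem now reads

$$2\pi i\,\tau=\sum_av_a\log w_a+(\text{holomorphic at }w=0).$$

Its exponential is invertible near $w=0$. We conclude:

> $(*)$ If $v\in\Sigma$ has $2\ell_0>k$, and $\phi$ is constant with $-\mathrm{Re}\,\phi$ far enough inside $\Sigma$, then $X(v,\phi)$ has the form (3.1) with $c_p=t^{h_p}\times(\text{unit})$, and its polygon is $P_v$.

**The general case.** Let $v$ be any dominant vector of positive square. For all large integers $J$, the vector $v+Je$ lies in one cone $\Sigma$. Its heights are $h_p+J\max(d_p,0)$, and its polygon is $P_v$ with the horizontal segment lengthened by $J$.

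Consider the family

$$2\pi i\,\tau=v\log t+e\log t'+\phi$$

over the part $\mathcal V^*$, where $tt'\ne0$, of the domain $\mathcal V=\{|t|<\epsilon,\ |t'|<2,\ \|\phi\|<A\}$. Here $A$ is as large as we wish, and $\epsilon$ is so small that the whole family is near the cusp.

Locally the family has the form (3.1). The ambiguities $z\to1/z$ and fiber inversion define a homomorphism $\pi_1(\mathcal V^*)=\mathbf Z^2\to\mathbf Z_2^2$. By $(*)$ it is trivial on the loops $t'=t^J$ with $J$ large, and these generate $\pi_1$. So the $c_p$ are sections of $\mathcal L^{d_p}$ for a line bundle $\mathcal L$ on $\mathcal V^*$. We choose between $z$ and $1/z$ so as to agree with $(*)$.

Invariant monomials in the $c_p$ are bounded, so they extend holomorphically to $\mathcal V$. The divisor of $c_1$ is part of the divisor of the invariant $c_1c_{\bar1}$. As $\mathcal V$ is convex, it is the divisor of a holomorphic function $G$ on $\mathcal V$. Trivialize $\mathcal L$ by setting $c_1=G$. Each $c_p$ is then a power of $G$ times a ratio of invariants. Thus every $c_p$, and every coefficient $\Delta_i$ of $\Delta$, is a Laurent series $F=\sum F_{ab}(\phi)t^at'^b$ with $a$ and $b$ bounded below.

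Restrict to the arc $t'=ut^J$, with $J\ge0$ and with $(u,\phi)$ outside a countable union of hypersurfaces. The order of $F$ is

$$\nu_F(J)=\min\{a+Jb:\ F_{ab}\not\equiv0\}.$$

This function is concave in $J$ and eventually affine. Multiply $G$ by a monomial in $t,t'$ so that $\nu_{c_1}(J)=h_1+J$ for large $J$. Since $d_1=1$, our coordinate $z$ then agrees with that of $(*)$ up to a unit. For large $J$ this gives

$$\nu_{c_p}(J)=h_p+J\max(d_p,0),\qquad \nu_{\Delta_i}(J)=\eta_i+J\max(i,0),$$

where the second equation holds for each segment $\eta_i+is$ of the graph of $r_v$.

A concave function lies below its asymptote, so $\nu_{c_p}(0)\le h_p$ and $\nu_{\Delta_i}(0)\le\eta_i$. The polygon of the generic arc with $J=0$ is therefore contained in $P_v$. Both have area $v^2/2$, by (2.5) and (3.5), so they coincide.

Finally take $t'=1$ and an arbitrary $\phi(t)$. Orders can only rise under this specialization, so the polygon contains $P_v$. Its area is again $v^2/2$. Hence *every $X(v,\phi)$ has the form (3.1) with polygon $P_v$.*

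**The gauge theory.** Let $B$ be the toric surface with coordinates $(z,t)$ and rays $(\pm1,0)$ and $(j,1)$, $j\in I_v\cap\mathbf Z$, restricted to small $t$. Its compact curves $B_j$ have the stated self-intersections, and $\mathrm{ord}_j$ is the order of vanishing along $B_j$. Since $\sum B_j$ is the divisor of $t$, the functions $f,g$ are holomorphic sections of $-4K_B,-6K_B$.

For interior $j$ the equation on $B_j$ is $y^2+xy=x^3$. The fiber is split of type $I_{r_v(j)}$ and gives $su(r_v(j))$ [22]. For an endpoint $j$ with $r_v(j)>0$, the polynomial $\beta$ in (3.3) is not a square. The fiber is nonsplit and gives $sp(r_v(j)/2)$. The table shows that $r_v(j)$ is even in this case.

By the discussion before (3.3), a $(4,6)$ point could occur only where the chain meets $z=0$ or $z=\infty$. Such a point would imply $\mathrm{ord}_jf\ge0$ and $\mathrm{ord}_jg\ge0$ at the next integer $j$, which is outside $I_v$. This completes the proof of (A).

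Anomaly cancellation fixes the matter at an $su$ end, except for $su(6)$. If such a node is at distance $\frac12$ from the endpoint, (3.3) gives $(f,g)$ multiplicities $(2,3)$ at the end of the chain. If the distance is $\frac23$, the multiplicities are at least $(3,4)$. These correspond to a two-index antisymmetric and to half of a three-index antisymmetric, respectively [22]. The table then reproduces the five cases of [5].

## 4. Type I and Small $E_8$ Theories

Deleting $2'$ and $\bar2'$ from the diagram leaves the affine $D_{16}$ diagram. Its null vector $e'$ defines the $Spin(32)/\mathbf Z_2$ frame. In that frame the same background (2.2) has a $\mathbf Z_n$ singularity with $n=v\cdot e'$. We now check that the type I orbifolds arise in this way.

Write the holonomy as $\exp(2\pi i\lambda/n)$. The sixteen $\lambda_i$ are all integers or all half-integers, have even sum, and can be arranged so that

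$$|\lambda_1|\le\lambda_2\le\dots\le\lambda_{16},\qquad\lambda_{15}+\lambda_{16}\le n .$$

Put $x_1=|\lambda_1|$, $x_{16}=\min(\lambda_{16},n-\lambda_{16})$, and $x_i=\lambda_i$ otherwise.

The tadpole conditions [2,4] place a node at each $s\in(\lambda_1+\mathbf Z)\cap[0,n/2]$, with Chan-Paton dimension

$$V(s)=k-\sum_{i\le8}\max(x_i-s,0)-\sum_{i\ge9}\max(s-x_i,0). \tag{4.1}$$

The free integer $k$ measures the number of fivebranes. A node at $0$ or $n/2$ carries $sp(V/2)$. The others carry $su(V)$, with an antisymmetric hypermultiplet at distance $\frac12$ from an end. We assume $V(0),V(n/2)\ge0$. This omits only the cases in which that antisymmetric belongs to a node with $V\le3$.

We may take $k\equiv\sum_{i\le8}\lambda_i \pmod 2$. This is automatic when there is an $sp$ node. Otherwise the replacement $(\lambda_1,\lambda_{16})\to(-\lambda_1,n-\lambda_{16})$ changes the parity and preserves (4.1). Define

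$$\begin{aligned}
&\ell_i=\lambda_{9-i}-\lambda_{8-i},\qquad \ell_{\bar i}=\lambda_{9+i}-\lambda_{8+i}\qquad(0\le i\le6),\\
&\ell_{3'}=\lambda_2-\lambda_1,\qquad \ell_{4'}=\lambda_2+\lambda_1,\qquad 2\ell_{2'}=k-\textstyle\sum_{i\le8}\lambda_i,\\
&\ell_{\bar3'}=\lambda_{16}-\lambda_{15},\qquad \ell_{\bar4'}=n-\lambda_{15}-\lambda_{16},\qquad 2\ell_{\bar2'}=k-4n+\textstyle\sum_{i\ge9}\lambda_i .
\end{aligned} \tag{4.2}$$

These are integers, and both sums in (2.1) equal $k$. They therefore define a vector $v\in\Lambda$. Its affine $D_{16}$ labels are those of $\lambda$ at level $n$.

We have $V(0)=2\ell_{2'}+\lambda_1-|\lambda_1|$. So $V(0)\ge0$ says exactly that $\ell_{2'}\ge0$ and that the left end is in case (a) or (b). The segments of slopes 8 and 7 have lengths $x_1$ and $x_2-x_1$, and the end value is $V(0)$. The right end is the same with $\lambda_1$ replaced by $n/2-\lambda_{16}$. Thus $r_v$ is the function (4.1), translated so that the nodes lie at integers.

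This proves (B): *the type I orbifold $(n,\lambda,k)$ and the $E_8\times E_8$ instantons at a $\mathbf Z_k$ singularity with labels (4.2) are the same F theory background.* Conversely, (4.2) can be inverted for every $v$ with neither end in case (c). The order of the $E_8\times E_8$ singularity is the height of $P_v$, and the order of the type I singularity is twice its width.

The example of [1] is $n=2N$ and $\lambda=(0^7,k,N-k,N^7)$, with $N\ge2k$. Its nonzero labels are $\ell_1=\ell_{\bar1}=k$ and $\ell_0=N-2k$, so both $E_8$ holonomies are trivial. The polygon is a trapezoid, and

$$v^2=2k(N-k),\qquad m(v)=\gcd(k,N). \tag{4.3}$$

The $SO(16)\times SO(16)$ example of [1] without fivebranes has $k=0$ and is the null vector $Ne$. For $N\ge2$ its quiver is the one obtained here at $k=1$.

## 5. Theories on a Circle

We say that $v$ and $v'$ are T-dual if $X(v,\phi)$ and $X(v',\phi')$ are birational near $t=0$ for some $\phi,\phi'$. By (A), the choice of $\phi$ does not affect the gauge theory. A class orthogonal to $\Omega(t)$ for all $t$ is killed by $\mathcal N_v$. So $T_v$ fixes the Picard lattice of the very general fiber, and it is also the monodromy of the minimally resolved family.

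Suppose first that $v$ and $v'$ are T-dual. The only holomorphic functions on either threefold are functions of $t$, so the birational map preserves the K3 fibrations. Birational K3 surfaces are isomorphic. Hence $\mathcal N_v$ and $\mathcal N_{v'}$ are conjugate over the integers.

Now $\mathcal N_v=m\,\mathcal N_{v/m}$ and $\mathcal N_v\delta^*=v$, so the greatest common divisor of the entries of $\mathcal N_v$ is $m(v)$. Also $\mathcal N_v^2a=-v^2(a\cdot\delta)\delta$, so that of $\mathcal N_v^2$ is $v^2$. Both numbers must agree for $v$ and $v'$, and so along any chain of T-dualities.

Conversely, suppose they agree, and take $\phi=\phi'=0$. Eichler's criterion [23] states that the isometries of an even unimodular lattice containing two hyperbolic planes act transitively on primitive vectors of given square. So an isometry $\gamma$ of $U\oplus\Lambda$ takes $v$ to $v'$. Extended by the identity on $U'$, it takes $\Omega(t)$ to $\Omega'(t)$ for all $t$ and conjugates $T_v$ to $T_{v'}$.

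Compose $\gamma$ with a sign and with reflections in roots of the Picard lattice, so that it takes an ample class to an ample class. These operations preserve the period line and commute with $T_{v'}$. By the Torelli theorem, $\gamma$ is then induced by unique isomorphisms of the resolved fibers. They are single valued around $t=0$ because $\gamma$ intertwines the monodromies.

The scheme of isomorphisms between two polarized K3 surfaces over the field of meromorphic germs is finite [18]. A single valued family of isomorphisms is therefore meromorphic at $t=0$. So $X(v,0)$ and $X(v',0)$ are birational, and this one threefold serves for the whole class.

Write $v^2=2dm^2$. By (4.3), the class contains exactly one theory of [1] with $k$ dividing $N$, namely $k=m$ and $N=m(d+1)$. This proves (C).

For trivial holonomy, the theories $(k,N)$ and $(k',N')$ are T-dual exactly when

$$k(N-k)=k'(N'-k'),\qquad\gcd(k,N)=\gcd(k',N').$$

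For instance, five $E_8$ instantons at a $\mathbf Z_2$ singularity are T-dual to seven on flat space.

As a check, the following vectors all have $v^2=2$. The dualities among them are known from [3,11].

| nonzero labels | theory |
|---|---|
| $\ell_1=\ell_{\bar1}=1$ | curves $-1,-2,-1$ with no gauge algebra |
| $\ell_2=\ell_{\bar2'}=1$ | curves $-1,-1$ with $sp(1)$ on one |
| $\ell_{3'}=\ell_{\bar3'}=1$ | $su(3)$ on a $0$-curve |
| $\ell_{2'}=2,\ \ell_{\bar4'}=1$ | $sp(2)$ on a $0$-curve |

We now compare with the conjecture of [9]. The commutant of a cyclic holonomy always has rank 16, and $\kappa_P=2$. By (2.6), the remaining conditions of [9] say only that $v^2=v'^2$. By (C), *the number of T-duality classes with a given $\kappa_R>2$ equals the number of squares dividing $\kappa_R-2$.* The conditions of [9] are thus sufficient exactly when $\kappa_R-2$ is squarefree.

The conjecture fails even with the same singularity on both sides. Take $K\ge2$ and compare two theories on $\mathbf C^2/\mathbf Z_2$. The first has $K+2$ instantons of $E_8\times E_8$ with trivial holonomy, so $v^2=4K$ and $m=\gcd(2,K)$. The second is the type I theory with gauge group $Sp(K)\times Sp(K)$ and flavor group $SO(16)\times SO(16)$. Its nonzero labels are $\ell_{2'}=\ell_{\bar2'}=K$ and $\ell_0=1$, so $v^2=4K$ and $m=1$. Both have $\kappa_R=2K+2$ and a Coulomb branch of dimension $2K+1$. They are T-dual for odd $K$ and are not T-dual for even $K$.

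The integer $m$ has a natural five-dimensional interpretation. In the resolved $X(v,0)$, divisors modulo compact divisors form the lattice $v^\perp\subset U\oplus\Lambda$, whose determinant has absolute value $v^2/m^2$. The pairing is the triple intersection with the K3 fiber, which couples two background gauge fields to the little string. Thus $m$ measures the flavor structure constants as an integral quadratic form, abelian factors included. We have not derived this lattice from field theory alone, so the statements of non-duality refer to the geometric definition above.

We have considered only untwisted circle compactifications and cyclic singularities. For $D$ and $E$ singularities the Narain monodromy is no longer unipotent, and Section 3 does not apply as it stands. The integral conjugacy class of the monodromy is still preserved by birational maps. Whether it decides T-duality in those cases remains open.
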